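\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Rs}{R_{\mathrm{st}}}
\newcommand{\Ra}{R_{\mathrm{ad}}}
\newcommand{\E}{\mathbb E}
\newcommand{\Real}{\mathrm{Real}}
\newcommand{\dec}{\mathrm{dec}}
\title{The Randomness Complexity of Statistically Private Summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In private summation, $n$ parties compute the XOR of their input bits so that no $t$ of them learn anything else. With perfect privacy, $\Omega(t^2)$ random bits are necessary. We consider statistical privacy with error $2^{-\kappa}\le1/n$ and determine the randomness complexity up to a constant factor whenever $t=\Omega(n)$. With $\theta=\min\{1,\kappa/(n-t)\}$, it is $\Theta(n^2\theta)$ against static corruptions and $\Theta(n^2\theta\log(2/\theta))$ against adaptive corruptions. For every $t\le n/2$, an explicit adaptively private protocol uses $O(t\kappa\log n)$ random bits, and $\Omega(t\log t)$ are necessary. Thus the quadratic lower bound does not extend to statistical privacy, even for adaptive adversaries. When $t\le n/2$ is linear in $n$, the lower bounds that are tight for XOR hold for every Boolean function that depends on all of its inputs. All lower bounds apply to the expected number of random bits.
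\end{abstract}

\section{Introduction}

In private summation~\cite{CK93,KM97}, each of $n$ parties holds one bit, and the parties compute the sum modulo $2$ over private links. They follow the protocol, but up to $t$ of them are corrupted and pool their views, and these views must reveal nothing except their own inputs and the sum. The \emph{randomness complexity} is the number of coins that the parties must toss altogether. We study it under \emph{statistical} privacy, in which the views need only be simulated to within distance $2^{-\kappa}$. The corrupted parties may be fixed in advance (\emph{static} corruptions) or chosen one by one, in light of the views already obtained (\emph{adaptive} corruptions).

Two versions of the problem are well understood. With perfect privacy, Kushilevitz and Mansour~\cite{KM97} showed that $O(t^2\log(n/t))$ coins suffice for $t\le n/2$, and Goyal, Ishai and Song~\cite{GIS22} proved that $\Omega(t^2)$ are necessary. When many sums are computed together, Sun~\cite{Sun26} showed that the cost per sum is exactly $t(n-1)/(n-t)$. At $t=n/2$ the first answer is quadratic in $n$ and the second is linear, and the statistical problem for one sum has remained open between the two. A random committee is a folklore way to avoid the quadratic cost against static corruptions, but an adaptive adversary simply corrupts the committee. To our knowledge, it was not known whether the quadratic bound survives against adaptive adversaries, and at $t=n/2$ no lower bound beyond the order $n+\kappa$ was known in either model.

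Our main result determines both complexities, up to constant factors, for every $t=\Omega(n)$ and every $\kappa\ge\log n$ (Section~\ref{sec:result}). For $t=n/2$ and $\kappa\le n$, they are
\[
\Theta(n\kappa)\quad\text{(static)},\qquad\qquad\Theta\big(n\kappa\log(2n/\kappa)\big)\quad\text{(adaptive)}.
\]
So the committee is optimal in the static model, and adaptivity costs an unavoidable logarithmic factor. For smaller $t$ we show that the adaptive complexity is linear in $t$, up to a factor $O(\kappa\log n)$.

The schemes (Section~\ref{sec:ach}) have two phases.
\begin{itemize}
\item \emph{Phase 1: keys.} Random bits are given to random sets of parties of even size. In the adaptive schemes each set is known only to its members and to the party that drew it.
\item \emph{Phase 2: running sum.} The parties, in order, add their inputs and keys to a running sum, in which every key eventually cancels.
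\end{itemize}

The converse (Section~\ref{sec:conv}) is the main part of the work. The links at a party reveal its input, whereas a random part of these links gives only an exponentially small advantage in guessing it. An interpolation inequality shows that any prediction of the messages must then often be wrong on $\Omega(\kappa)$ links. An adaptive adversary can first corrupt the ends of the least predictable links. The remaining mispredictions occur at unexpected places, and each contributes a logarithmic amount of entropy.

The converse uses little about the sum, and it extends to all Boolean functions that depend on every input (Section~\ref{sec:gen}).

\subsection{Related Work}

For perfect privacy, further lower bounds are due to Blundo et al.~\cite{BDPV99}, of order $t^2/(n-t)$, and to G\'al and Ros\'en~\cite{GR05}, of order $\log n$ for $t\ge2$. Our converse accounts for the transcript one party at a time, as in~\cite{BDPV99,GIS22}. It adds up the entropies of sets of links, each conditioned on the view of a different coalition, as in the covering argument of~\cite{Sun26}. What is new is a bound on each term that grows with $\kappa$. Its analytic part adapts a method from lossy population recovery~\cite{MS13,PSW17,DOS17}. Chou, Kliewer and Yener~\cite{CKY26} study imperfect privacy in a different regime, with long inputs, correlated randomness and leakage proportional to the input length.

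The running sum with masks from several dealers comes from~\cite{KM97}. Pairwise masks on a sparse random graph are used to save communication in secure aggregation~\cite{BBGLR20,CSHM20}, and hiding such a graph from an adaptive adversary is the idea of the hidden graph model~\cite{CCGGOZ15}. The scheme of Section~\ref{sec:dense} combines these ideas, and our converse shows that its randomness is optimal.

\section{Problem Statement}

Write $[n]=\{1,\ldots,n\}$, $e_i$ for the $i$-th unit vector, and $\Delta$ for statistical distance. Bits are added modulo $2$, and logarithms are binary. We use the Chernoff bound in the following form: a sum of independent indicators with mean at most $a/6$ is at least $a$ with probability at most $2^{-a}$.

Party $i\in[n]$ has a bit $x_i$, and the parties compute a Boolean function $F(x)$. Unless stated otherwise, $F(x)=x_1+\cdots+x_n$. A protocol has finitely many synchronous rounds. In each round a party tosses a bounded number of private fair coins and sends messages to the others, as determined by its input, its coins and the messages it received earlier. There is no correlated setup. A link is visible only to its two ends; the pattern of communication can be concealed by padding, which needs no coins. Let $X_{ij}$ be the transcript of the link $\{i,j\}$, and let $X$ consist of all these transcripts. The \emph{view} $V_i$ consists of $x_i$, the coins of party $i$, and $(X_{ij})_{j\ne i}$.

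An \emph{adaptive adversary} corrupts at most $t\le n-2$ parties, one after another. It receives the view of each and chooses the next as a function of the views so far.\footnote{Corruptions do not change the execution and nothing is erased, so this adversary can emulate one that corrupts during the execution. Randomized adversaries are mixtures of deterministic ones.} A \emph{static adversary} corrupts a fixed set. The \emph{outcome} $v$ lists the corrupted parties and their views. We write $T(v)$ for the set of these parties and $\Real_x$ for the law of the outcome on input $x$. There are two requirements.
\begin{itemize}
\item \emph{Correctness.} On every input $x$, each party outputs $F(x)$ with probability at least $9/10$.
\item \emph{Privacy.} For every adversary of the given type there is a simulator that is given $F(x)$, queries inputs $x_i$ adaptively, and produces an outcome $v$ for which $T(v)$ is the set of queried parties. For every $x$, the law of this outcome is within distance $2^{-\kappa}$ of $\Real_x$.
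\end{itemize}
Here $\kappa$ is a positive integer or $\infty$. The simulated probability of $v$ depends on $x$ only through $F(x)$ and $x_{T(v)}$. Hence, whenever $F(x)=F(x')$,
\begin{equation}\label{eq:priv}
\sum_{v:\ x_{T(v)}=x'_{T(v)}}\big|\Real_x(v)-\Real_{x'}(v)\big|\le4\cdot2^{-\kappa}.
\end{equation}
The lower bounds need no other consequence of privacy.

The \emph{cost} of a protocol is the largest total number of coins tossed in an execution. Let $\Rs(n,t,\kappa)$ and $\Ra(n,t,\kappa)$ be the least costs of computing the sum with static and with adaptive privacy. On a fixed input, the possible sequences of coins, ordered by round and then by party, form a prefix-free set and determine $X$. Therefore, on every fixed input,
\begin{equation}\label{eq:coins}
H(X)\le\E[\text{number of coins tossed}].
\end{equation}

\section{Main Result}\label{sec:result}

Throughout, let
\[
h=n-t,\qquad\theta=\min\{1,\kappa/h\}.
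\]

\begin{theorem}\label{thm:main}
Fix $0<\gamma<1$. For all sufficiently large $n$, all $\gamma n\le t\le n-2$ and all $\log n\le\kappa\le\infty$,
\[
\Rs(n,t,\kappa)=\Theta(n^2\theta),\qquad\Ra(n,t,\kappa)=\Theta\big(n^2\theta\log(2/\theta)\big),
\]
where the implied constants depend only on $\gamma$.
\end{theorem}

\begin{theorem}\label{thm:small}
For $n\ge64$, $12\le t\le n/2$ and $\log n\le\kappa<\infty$,
\[
\Omega(t\log t)\le\Ra(n,t,\kappa)\le O(t\kappa\log n),
\]
with absolute implied constants.
\end{theorem}

Some remarks are in order.
\begin{itemize}
\item \emph{Robustness.} The lower bounds allow constant error in the output and apply to the expected number of coins on some input. The schemes are always correct and meet their bounds in every execution.
\item \emph{Three different complexities.} At $t=n/2$ and $\kappa=\lceil\log^2n\rceil$, static, adaptive and perfect privacy cost $\Theta(n\log^2n)$, $\Theta(n\log^3n)$ and $\Theta(n^2)$ coins, respectively.
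\item \emph{When error helps.} In the range of Theorem~\ref{thm:main}, statistical privacy is asymptotically cheaper than perfect privacy exactly when $\kappa=o(n-t)$.
\item \emph{Small coalitions.} Theorem~\ref{thm:small} goes below the bound $\Omega(t^2)$ for perfect privacy whenever $\kappa\log n=o(t)$. For $t=o(n)$ we do not determine the exact dependence on $\kappa$.
\end{itemize}

The bounds of Theorem~\ref{thm:main} can be read as a product of three factors.

\emph{Step 1: one bundle.} Take the links from one party to a block of $\Theta(h)$ others. Given the views of all remaining parties, this bundle has entropy $\Omega(\theta h)$, or $\Omega(\theta h\log(2/\theta))$ under adaptive privacy.

\emph{Step 2: one party.} A party has $\Omega(n/h)$ disjoint bundles, and their entropies add.

\emph{Step 3: all parties.} The contributions of $\Omega(n)$ parties add as well.

\section{Converse}\label{sec:conv}

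We prove four lemmas, illustrate their use at $t=n/2$, and then treat the general case. In the lemmas, $F$ is any Boolean function, the protocol is correct and at least statically private, $t\ge1$ and $\kappa\ge6$.

The first lemma is a version, with errors and for general $F$, of a known property of XOR protocols; see~\cite[Fact~1]{GIS22} and~\cite[Lemma~1]{Sun26}.

\begin{lemma}[Recoverability]\label{lem:rec}
If $F$ depends on $x_i$, there is a function $\dec$ of $(X_{ij})_{j\ne i}$ that equals $x_i$ with probability at least $3/4$ on every input.
\end{lemma}

\begin{proof}
Write an input as $(b,z)$, where $b=x_i$, and let $\pi$ be a value of $(X_{ij})_{j\ne i}$. Let $\alpha_b(\pi)$ be the probability that party $i$ sends its messages in $\pi$ when it is fed the other messages in $\pi$. Define $\beta_z(\pi)$ in the same way for the other parties together. The two sides have independent coins, so $\pi$ has probability $\alpha_b(\pi)\beta_z(\pi)$. Let $\dec(\pi)$ be a bit $b$ that maximizes $\alpha_b(\pi)$. Its error on either of $(0,z)$ and $(1,z)$ is at most
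\[
\mathrm{err}(z)=\sum_\pi\min\{\alpha_0(\pi),\alpha_1(\pi)\}\,\beta_z(\pi).
\]

Suppose that $F(0,z)\ne F(1,z)$. Split $\beta_z(\pi)$ according to the output of a fixed party other than $i$. Each output is wrong on one of the two inputs, so $\mathrm{err}(z)$ is at most the sum of the two error probabilities of that party, which is at most $1/5$.

Otherwise choose $y$ with $F(0,y)\ne F(1,y)$, and $b$ with $F(b,y)=F(b,z)$. By~\eqref{eq:priv} for the adversary that corrupts only $i$,
\[
\mathrm{err}(z)-\mathrm{err}(y)\le\sum_\pi\alpha_b(\pi)\big(\beta_z(\pi)-\beta_y(\pi)\big)^+\le2\cdot2^{-\kappa}.
\]
Thus $\mathrm{err}(z)\le1/5+1/32<1/4$.
\end{proof}

Let $s\ge1$ be an integer. An \emph{$s$-test} consists of a partition $[n]=\{i\}\cup A\cup B$ and two inputs $x,x'$ with the following properties.
\begin{itemize}
\item $F$ depends on $x_i$, and $|A|+3s\le t$.
\item There is $B'\subseteq B$ with $|B'|\ge6s$ such that $F(x+e_i+e_j)=F(x)$ for all $j\in B'$, and $x'$ is one of these inputs $x+e_i+e_j$.
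\end{itemize}
For a test, let $Q=(V_j)_{j\in A}$, let $Y=(X_{ij})_{j\in B}$ be its \emph{bundle}, and let $\mu,\mu'$ be the laws of $(Q,Y)$ on $x,x'$. A \emph{reader} is a deterministic procedure that sees $Q$ and reads at most $3s$ coordinates of $Y$. If the protocol is adaptively private, the reader may choose them adaptively. Otherwise it must read a fixed set.

\begin{lemma}[Hiding]\label{lem:hide}
In an $s$-test, $\Delta(\mu,\mu')\ge1/2$, but the observations of any reader under $\mu$ and $\mu'$ are within distance $8\cdot2^{-\kappa}$.
\end{lemma}

\begin{proof}
The pair $(Q,Y)$ determines all transcripts at $i$, and $x_i\ne x_i'$. So the first claim follows from Lemma~\ref{lem:rec}.

For the second, let $o$ range over the observations of the reader, and let $S(o)\subseteq B$ be the set it has read. For $j\in B'$, let $\nu_j$ be the law of $(Q,Y)$ on $x+e_i+e_j$. The reader is emulated by an adversary that corrupts $A\cup S(o)$, so~\eqref{eq:priv} gives
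\[
\sum_{o:\ j\notin S(o)}|\mu(o)-\nu_j(o)|\le4\cdot2^{-\kappa}.
\]
The inputs $x+e_i+e_j$ and $x'$ agree on $A\cup\{i\}$, and this coalition sees all of $(Q,Y)$. Hence $\sum_o|\nu_j(o)-\mu'(o)|\le4\cdot2^{-\kappa}$. Add the two inequalities and average over $j\in B'$. Every $S(o)$ misses at least half of $B'$, so $\frac12\sum_o|\mu(o)-\mu'(o)|\le8\cdot2^{-\kappa}$.
\end{proof}

In lossy population recovery, one value of a signed measure is bounded in terms of its random marginals by complex interpolation~\cite{MS13,PSW17,DOS17}. We need a version that controls a whole Hamming ball. Let $d$ denote Hamming distance and $\|\cdot\|$ the $\ell_1$ norm.

\begin{lemma}[Interpolation]\label{lem:int}
Let $f$ be a real function on a finite set $\mathcal Q\times\Sigma^B$ with $\|f\|\le1$. For $S\subseteq B$, let $f_S$ be obtained by summing $f(q,y)$ over the coordinates of $y$ outside $S$. Let $S$ contain each element of $B$ independently with probability $p\in(0,1/2]$. Then for every map $a:\mathcal Q\to\Sigma^B$,
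\[
\sum_{q,y}|f(q,y)|\,4^{-d(y,a(q))}\le\big(\E_S\|f_S\|\big)^{p/3}.
\]
\end{lemma}

\begin{proof}
Put $\eta=\E_S\|f_S\|\le1$. For $u,w\in\mathbb C$, define a linear operator on point masses by
\[
K_{u,w}\mathbf 1_{(q,y)}=\sum_{C\subseteq D}u^{|C|}w^{|D\setminus C|}\,\mathbf 1_{(q,y^C)},\qquad D=\{j:y_j\ne a(q)_j\},
\]
where $y^C$ agrees with $y$ on $C$ and with $a(q)$ elsewhere. It has three properties.
\begin{itemize}
\item If $|u|+|w|\le1$, then $K_{u,w}$ does not increase the norm.
\item $K_{u,w}K_{p,1-p}=K_{pu,\,1-p+pw}$, as one checks in each coordinate.
\item $\|K_{p,1-p}f\|\le\eta$. Indeed, $K_{p,1-p}$ is the average over $S$ of the operator that resets the coordinates outside $S$ to $a(q)$, and that operator maps $f$ to a function of norm $\|f_S\|$.
\end{itemize}
Let $u(\zeta)=1/(4\zeta^2)$, $w(\zeta)=1-1/\zeta$, and
\[
\Phi(\zeta)=\sum_{q,y}\operatorname{sgn}f(q,y)\,\big(K_{u(\zeta),w(\zeta)}f\big)(q,y).
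\]
This is a polynomial in $1/\zeta$. Since $u(1)=1/4$ and $w(1)=0$, the sum in the lemma equals $\Phi(1)$.

If $\operatorname{Re}\zeta\ge3/4$, then
\[
|w(\zeta)|^2=1-\frac{2\operatorname{Re}\zeta-1}{|\zeta|^2}\le1-\frac1{2|\zeta|^2},\qquad\text{so}\qquad|w(\zeta)|\le1-\frac1{4|\zeta|^2}=1-|u(\zeta)|.
\]
Hence $|\Phi|\le1$ on this half-plane. If $\operatorname{Re}\zeta=3/(4p)$, the second property gives
\[
K_{u(\zeta),w(\zeta)}=K_{pu(p\zeta),\,w(p\zeta)}\,K_{p,1-p}.
\]
The first factor does not increase the norm, because $\operatorname{Re}(p\zeta)=3/4$. Hence $|\Phi|\le\eta$ on this line. Hadamard's three-lines theorem on the strip $3/4\le\operatorname{Re}\zeta\le3/(4p)$ now gives $\Phi(1)\le\eta^{p/(3(1-p))}\le\eta^{p/3}$.
\end{proof}

\begin{lemma}[Entropy of a Bundle]\label{lem:bundle}
In an $s$-test, let $m=|B|$, $k=\min\{\kappa,s\}$ and $\lambda=sk/(144m)$.
\begin{itemize}
\item[(a)] If $\lambda\ge2$, then $H(Y\,|\,Q)\ge\lambda/2$ under each of $\mu,\mu'$.
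\item[(b)] If $\lambda\ge2$ and privacy is adaptive, then $H(Y\,|\,Q)\ge\frac{s\lambda}{4m}\log\frac s\lambda$ under each of $\mu,\mu'$.
\item[(c)] If $s\ge2$ and privacy is adaptive, then $H_\mu(Y\,|\,Q)+H_{\mu'}(Y\,|\,Q)\ge\frac14\log s$.
\end{itemize}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:hide} is symmetric in $\mu,\mu'$, so we prove (a) and (b) under $\mu$. Let $f=(\mu-\mu')/2$. For every event $E$,
\begin{equation}\label{eq:event}
\mu(E)\ge\sum_E(\mu-\mu')^+\ge\frac12-2\sum_{E^c}|f|.
\end{equation}
Let $Q^*$ be the observation, including $Q$, of a reader that has read at most $2s$ coordinates. The pairs $(Q,Y)$ and $(Q^*,Y)$ determine each other, so we may regard $f$ as a function of the latter. Take $p=s/(6m)$. The random set $S$ has more than $s$ elements with probability at most $2^{-s}$. For every other $S$, the reader can go on to read $S$, so $\|f_S\|\le8\cdot2^{-\kappa}$ by Lemma~\ref{lem:hide}. As $\lambda\ge2$ implies $k\ge288$, we get $\E_S\|f_S\|\le9\cdot2^{-k}\le2^{-k/2}$. By Lemma~\ref{lem:int}, every prediction $a(Q^*)$ of $Y$ satisfies
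\begin{equation}\label{eq:ball}
\sum_{q^*,y}|f(q^*,y)|\,4^{-d(y,a(q^*))}\le2^{-kp/6}=2^{-4\lambda}.
\end{equation}

\emph{Part (a).} Take $Q^*=Q$ and let $a(q)$ maximize $|f(q,\cdot)|$. Then $\sum_q\max_y|f(q,y)|\le2^{-4\lambda}$. For each $q$, at most $2^{2\lambda}$ values $y$ have $\mu(y\,|\,q)>2^{-2\lambda}$, so $|f|$ sums to at most $2^{-2\lambda}\le1/16$ over these pairs. By~\eqref{eq:event}, $\mu(Y\,|\,Q)\le2^{-2\lambda}$ with probability at least $1/4$. Thus $H(Y\,|\,Q)\ge\lambda/2$.

\emph{Part (b).} We first make single coordinates predictable, by the conditioning step familiar from correlation rounding~\cite{RT12}. Choose $j_1,\ldots,j_s$ greedily, with $j_r$ maximizing $H(Y_j\,|\,Q,Y_{j_1},\ldots,Y_{j_{r-1}})$, and put $Q'=(Q,Y_{j_1},\ldots,Y_{j_s})$. Each of the $s$ maxima is at least $\max_jH(Y_j\,|\,Q')$, and their sum is at most $H(Y\,|\,Q)$. Hence
\begin{equation}\label{eq:pin}
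\sum_{j\in B}H(Y_j\,|\,Q')\le\frac ms\,H(Y\,|\,Q).
\end{equation}

Next, given $Q'=q$, predict each $Y_j$ by its most likely value under $\mu$, and let $\delta_j(q)$ be the probability that this is wrong. Let $J(q)$ consist of $s$ coordinates with the largest $\delta_j(q)$. For $q$ of probability zero these choices are arbitrary. The reader now reads $J(Q')$, which is its only adaptive step. Let $Q^*=(Q',Y_{J(Q')})$, and let $a(Q^*)$ have the true values on $J(Q')$ and the predicted values elsewhere. Put $Z=d(Y,a(Q^*))$. By~\eqref{eq:ball}, $|f|$ sums to at most $4^\lambda2^{-4\lambda}\le1/16$ over the event $Z<\lambda$. By~\eqref{eq:event},
\begin{equation}\label{eq:wrong}
\mu(Z\ge\lambda)\ge1/4.
\end{equation}

Let $\omega=\lambda/s\le1/2$. A variable whose most likely value has probability $1-\delta$ has entropy at least $\min\{\delta,\omega\}\log(1/\omega)$. Indeed, its entropy is at least $1$ if $\delta\ge1/2$, and at least the binary entropy of $\min\{\delta,\omega\}$ otherwise. Moreover,
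\[
\sum_{j\in B}\min\{\delta_j(q),\omega\}\ge\min\Big\{\lambda,\sum_{j\notin J(q)}\delta_j(q)\Big\}=\min\{\lambda,\E[Z\,|\,Q'=q]\}.
\]
To see the inequality, note that if some $j\notin J(q)$ has $\delta_j(q)>\omega$, then so do all $s$ members of $J(q)$, and these contribute $s\omega=\lambda$. Otherwise each $j\notin J(q)$ contributes $\delta_j(q)$. Averaging over $q$, and using concavity and~\eqref{eq:wrong},
\[
\sum_{j\in B}H(Y_j\,|\,Q')\ge\E[\min\{\lambda,Z\}]\log\frac1\omega\ge\frac\lambda4\log\frac s\lambda.
\]
Together with~\eqref{eq:pin}, this proves (b).

\emph{Part (c).} Let $L(q)$ be the set of $y$ with $\mu(y\,|\,q)\ge1/s$ or $\mu'(y\,|\,q)\ge1/s$. By Markov's inequality, under either law the event $Y\notin L(Q)$ has probability at most $H(Y\,|\,Q)/\log s$. Since $|L(q)|\le2s$, some set of at most $2s$ coordinates distinguishes all members of $L(q)$: keep adding a coordinate that separates two members not yet separated. A reader of these coordinates recovers $Y$ whenever $Y\in L(Q)$, and can then evaluate $\dec$. Lemmas~\ref{lem:rec} and~\ref{lem:hide} give
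\[
\frac12-\frac{H_\mu(Y\,|\,Q)+H_{\mu'}(Y\,|\,Q)}{\log s}\le8\cdot2^{-\kappa}\le\frac14.\qedhere
\]
\end{proof}

\subsection{Example: The Converse for $t=n/2$}

Let $F$ be the sum, $n=12s$, $t=6s$ and $\log n\le\kappa\le s$, with $n$ large. Let $B$ be the last $9s$ parties and run the protocol on $x=0$. Each $i\in[3s]$ gives an $s$-test with $A=[3s]\setminus\{i\}$ and $\lambda=\kappa/1296$. Its coalition $A$ sees the bundles of all the other tests, so the conditional entropies of the $n/4$ bundles sum to at most $H(X)$. Lemma~\ref{lem:bundle} gives $\Omega(\kappa)$ for each bundle in the static case, and $\Omega(\kappa\log(2n/\kappa))$ in the adaptive case.

\subsection{Proof of the Lower Bounds in Theorems~\ref{thm:main} and~\ref{thm:small}}

\emph{Covering.} Let $B_1,\ldots,B_M$ be disjoint subsets of $[n]\setminus[\tau]$. For $i\in[\tau]$ and $r\in[M]$, let $Y^{i,r}=(X_{ij})_{j\in B_r}$, and let $Q^{i,r}$ be the views of the parties outside $B_r\cup\{i\}$. Every link of any other bundle has an end outside $B_r\cup\{i\}$, so $Q^{i,r}$ determines all the other bundles. By the chain rule, on every fixed input,
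\begin{equation}\label{eq:cover}
H(X)\ge\sum_{i\in[\tau]}\sum_{r\in[M]}H(Y^{i,r}\,|\,Q^{i,r}).
\end{equation}

\emph{Theorem~\ref{thm:main}.} We may assume $h\ge\log n$. Otherwise lower $t$ to $n-\lceil\log n\rceil$, which preserves privacy and leaves $\theta=1$. Put
\[
s=\lfloor\min\{t,h\}/6\rfloor,\qquad m=h+3s,\qquad\tau=\lfloor t/2\rfloor.
\]
Then $6s\le m\le n-\tau$, so there are $M=\lfloor(n-\tau)/m\rfloor\ge n/(4m)$ disjoint blocks of size $m$. Each pair $(i,r)$ gives an $s$-test with $B'=B=B_r$ and $x=0$, since $|A|=t-3s-1$.

As $\min\{t,h\}\ge\gamma h$, both $s$ and $m$ are $\Theta(h)$. Thus $\lambda=\Theta(\min\{\kappa,h\})=\Theta(\theta h)$, which is at least $2$ for large $n$. Also $s/\lambda=144m/k\ge144/\theta$. The sum in~\eqref{eq:cover} has $\Omega(n^2/h)$ terms. By Lemma~\ref{lem:bundle}, each is $\Omega(\theta h)$ under static privacy and $\Omega(\theta h\log(2/\theta))$ under adaptive privacy. Now apply~\eqref{eq:coins}.

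\emph{Theorem~\ref{thm:small}.} Take $s=\lfloor t/6\rfloor$, $\tau=\lfloor t/2\rfloor$ and the single block $B=[n]\setminus[\tau]$. For every $x$ and $i\in[\tau]$, the inputs $x$ and $x'=x+e_i+e_n$ give an $s$-test. If $x$ is uniform, so is $x'$. By Lemma~\ref{lem:bundle}(c), each term of~\eqref{eq:cover} therefore has average at least $\frac18\log s$ over the inputs. So $H(X)\ge\frac\tau8\log s$ on some input.\qed

\section{Achievability}\label{sec:ach}

All our schemes have a common form, which we analyze first. They differ in how the holders of the keys are drawn.

\subsection{Keys and the Running Sum}

\emph{Phase 1.} Key $\ell$ has a fixed \emph{owner} $o_\ell$, who draws a set $P_\ell\subseteq[n]$ of even size. If $P_\ell\ne\emptyset$, the owner also draws a uniform bit $z_\ell$ and sends $(\ell,P_\ell,z_\ell)$ to the members of $P_\ell$. Write $P=(P_\ell)_\ell$.

\emph{Phase 2.} Starting with $\sigma_0=0$, party $i$ computes
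\begin{equation}\label{eq:chain}
\sigma_i=\sigma_{i-1}+x_i+\sum_{\ell:\ i\in P_\ell}z_\ell
\end{equation}
and sends it to party $i+1$. Party $n$ sends $\sigma_n$ to everyone.

\emph{Correctness.} Every key is added an even number of times, so $\sigma_n=F(x)$.

\emph{Privacy.} A coalition $T$ \emph{touches} key $\ell$ if it meets $P_\ell\cup\{o_\ell\}$. Let $P[T]$ list the touched keys and their sets. The \emph{record} of $T$ consists of $x_T$, $P[T]$, the bits of the touched keys, $\sigma_n$, and $\sigma_{i-1},\sigma_i$ for $i\in T$. The views of $T$ amount to the record and the coins with which its members drew their sets. Given an owner's sets, these coins are independent of everything else and can be resampled. So it suffices to simulate records.

The \emph{gaps} of $T$ are the maximal intervals of $[n]\setminus T$. Call $T$ \emph{good} for $P$ if, for every union $W$ of some but not all gaps, an untouched key has $|P_\ell\cap W|$ odd. A record is \emph{consistent} with $(x,P)$ if it has the right $x_T$, $P[T]$, $\sigma_0$ and $\sigma_n$, and satisfies~\eqref{eq:chain} for all $i\in T$.

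\begin{lemma}[Good Coalitions]\label{lem:good}
Fix $x$ and $P$. Suppose that $T$ is good, has $g$ gaps and touches $b$ nonempty keys. Then every consistent record has probability $2^{-(b+g-1)}$. In particular, the law of the record depends on $x$ only through $x_T$ and $F(x)$.
\end{lemma}

\begin{proof}
For each untouched key, consider the vector of parities $|P_\ell\cap G|$ over the gaps $G$. These vectors have even weight. Since $T$ is good, only the all-zero and all-one vectors are orthogonal to all of them, so they span the even-weight subspace of $\mathbb F_2^g$.

Fix the $b$ touched bits. The increments of $\sigma$ across the gaps are then uniform on a coset of this subspace. The coset is determined by $\sigma_n$ and the increments~\eqref{eq:chain} at the members of $T$. Its $2^{g-1}$ elements correspond exactly to the consistent records with the given bits.
\end{proof}

\begin{lemma}[Adaptive Simulation]\label{lem:sim}
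Let the sets $P_\ell$ be independent, and let $\mathcal E$ be an event determined by $P$, of probability at least $1-\eta$. Suppose that for every $T$ with $|T|\le t$, conditioned on any value of $P[T]$ that is possible under $\mathcal E$, the set $T$ is good with probability at least $1-\delta$. Then the scheme is adaptively private with error at most $\eta+t\delta$.
\end{lemma}

\begin{proof}
The simulator draws $P$ and sets $\sigma_0=0$ and $\sigma_n=F(x)$. When $i$ is corrupted, it queries $x_i$. The \emph{new variables} are the bits of the keys touched for the first time and those of $\sigma_{i-1},\sigma_i$ not yet set. If none of them occurs in~\eqref{eq:chain}, the simulator aborts. Otherwise it draws them uniformly subject to that equation.

Let $T_r$ be the coalition after the adversary's $r$-th choice in the simulation. The history before this choice depends on $P$ only through $P[T_{r-1}]$, which is determined by $P[T_r]$. So, given the history and $P[T_r]$, the law of $P$ is its original law conditioned on that value of $P[T_r]$. Hence the probability that $\mathcal E$ holds and $T_r$ is not good is at most $\delta$. The empty set $T_0$ is good.

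An abort at step $r$ means that $\{i\}$ is a gap of $T_{r-1}$ and that no key untouched by $T_{r-1}$ contains $i$. There is another gap, since $t\le n-2$, so $T_{r-1}$ is not good. Thus, with probability at least $1-\eta-t\delta$, there is no abort and the final coalition $T$ is good.

Consider such a run. The members and gaps of $T$ divide $[n]$ into $|T|+g$ intervals, so the simulator has drawn $|T|+g-1$ values of $\sigma$. It has also drawn $b$ key bits, and each of its $|T|$ steps imposed one equation. Given $P$, the resulting consistent record therefore has probability $2^{-(b+g-1)}$. By Lemma~\ref{lem:good}, this is also its real probability. The two laws of $(P,\text{outcome})$ thus agree pointwise on a set of probability at least $1-\eta-t\delta$.
\end{proof}

\subsection{Example: Five Parties}

Let $n=5$ and $T=\{2,4\}$, with gaps $\{1\},\{3\},\{5\}$. Suppose that two untouched keys, with bits $z$ and $z'$, are held by $\{1,3\}$ and $\{3,5\}$. After removing the keys it knows, the coalition sees $x_1+z$, $x_3+z+z'$ and $x_5+z'$. These are uniform subject to their sum. Without the second key, $T$ would not be good and would learn $x_5$. In general, when keys are held by pairs and owned by a member of the pair, $T$ is good if the pairs outside $T$ form a connected graph on $[n]\setminus T$.

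\subsection{The Schemes for Theorem~\ref{thm:main}}\label{sec:dense}

If $\theta\ge1/8$, give a key to every pair, owned by one of its members. Every coalition is good, so privacy is perfect by Lemma~\ref{lem:sim}, at cost $\binom n2=O(n^2\theta)$. Assume from now on that $\theta=\kappa/h<1/8$.

\emph{Static privacy.} We use a random committee. Party $1$ draws and announces $w=\lceil2\theta n\rceil$ strings of $\lceil\log n\rceil$ bits, each naming a party or nobody. Each named party $c$ owns a key with set $\{c,j\}$ for every $j\ne c$. A fixed coalition contains all the named parties with probability at most $(1-h/(2n))^w\le e^{-\kappa}$, and otherwise it is good. By Lemma~\ref{lem:good}, the simulator may run the protocol on any input with the right $x_T$ and sum. The cost is at most $w(\lceil\log n\rceil+n-1)=O(n^2\theta)$.

\emph{Adaptive privacy.} For each pair $i<j$, party $i$ owns a key whose set is $\{i,j\}$ with probability $8\theta$ and empty otherwise, independently. Given $P[T]$, the pairs outside $T$ form a random graph with edge probability $8\theta$ on at least $h$ vertices. A cut whose smaller side has $a$ vertices is crossed by at least $ah/2$ pairs. So the graph is disconnected with probability at most
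\begin{equation}\label{eq:union}
\sum_{a\ge1}\big(ne^{-4\kappa}\big)^a\le2\cdot2^{-4\kappa},
\end{equation}
where we used $n\le2^\kappa$. By Lemma~\ref{lem:sim} with $\eta=0$, the error is at most $2\cdot2^{-3\kappa}$.

\emph{Cost.} It remains to draw the sets with a bounded number of fair coins. An owner has more than $48\theta n$ nonempty keys with probability at most $2^{-48\theta n}\le2^{-4\kappa}$. Let $\Lambda$ be the number of subsets of $[n]$ of size at most $48\theta n$, so that $\log\Lambda=O(\theta n\log(2/\theta))$. Let $L=\lceil\log\Lambda\rceil+4\kappa$.

Each owner discards the choices with more than $48\theta n$ nonempty keys, rounds the other probabilities down to multiples of $2^{-L}$, and assigns the remaining probability to the choice with all sets empty. This law is sampled with $L$ coins and is within distance $2\cdot2^{-4\kappa}$ of the original. Over all owners, the error grows by at most $2\cdot2^{-3\kappa}$, so it remains at most $2^{-\kappa}$. Since $\kappa\le\theta n$, the cost is at most $n(L+48\theta n)=O(n^2\theta\log(2/\theta))$. Theorem~\ref{thm:main} follows.\qed

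\subsection{The Scheme for Theorem~\ref{thm:small}}

For $n/8<t\le n/2$, the preceding scheme costs $O(t\kappa\log n)$. Let $t\le n/8$. There may now be far fewer coins than parties, so we use large sets with short descriptions.

\emph{Keys.} Let $\rho$ be the power of $1/2$ with $1/(48t)<\rho\le1/(24t)$. There are $N=64\kappa/\rho$ keys, assigned to owners cyclically. Identify the parties with distinct elements of the field of size $2^r$, where $r=\lceil\log n\rceil+3$. For each key, the owner draws four uniform field elements $c_0,c_1,c_2,c_3$ and defines
\[
\varphi(i)=\text{the first $\log(1/\rho)$ bits of }c_0+c_1i,\qquad\psi(i)=\langle c_2^{\,i},c_3\rangle.
\]
In $\psi$, the exponent is the integer $i$ and the inner product is over $\mathbb F_2$. The events $\varphi(i)=0$ are pairwise independent and have probability $\rho$. The function $\psi$ is the small-bias generator of~\cite{AGHP92}. For nonempty $C\subseteq[n]$, the polynomial $\sum_{i\in C}c_2^{\,i}$ has at most $n$ roots, so $\sum_{i\in C}\psi(i)=1$ with probability at least $1/4$.

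Let $P_\ell$ be the set $\{i:\varphi(i)=0,\ \psi(i)=1\}$, with the membership of the owner reversed if this is needed to make its size even.

\emph{Few keys are touched.} Let $\mathcal E$ be the event that each party lies in at most $6\rho N$ sets that it does not own. It fails with probability at most $\eta=n2^{-384\kappa}$. Under $\mathcal E$, any $t$ parties touch at most
\[
t(N/n+1)+6t\rho N\le N/4+N/4=N/2
\]
keys.

\emph{The others suffice.} Fix $T$, with $g\le t+1$ gaps, and a value of $P[T]$ with at least $N/2$ untouched keys. These keys remain independent, each conditioned on $P_\ell\cap T=\emptyset$. Let $W$ be a union of $a\ge1$ gaps. An untouched set has the same parity on $W$ as on $[n]\setminus(T\cup W)$, so we need only consider $a\le g/2\le t$.

For an untouched key, let $W^*$ be the one of these two sides that does not contain its owner, and fix $a$ parties in $W^*$. Before conditioning, $\varphi$ vanishes at exactly one of these parties and nowhere on $T$ with probability at least $a\rho(1-2t\rho)\ge a\rho/2$, by pairwise independence. Given such a $\varphi$, the set $P_\ell$ misses $T$, and $|P_\ell\cap W^*|$ is odd with probability at least $1/4$. Therefore
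\[
\Pr\big[\,|P_\ell\cap W|\text{ is odd}\ \big|\ P_\ell\cap T=\emptyset\,\big]\ge a\rho/8.
\]
There are at most $n^a$ choices of $W$. So $T$ fails to be good with probability at most $\sum_{a\ge1}n^ae^{-a\rho N/16}$, which is the sum in~\eqref{eq:union}. By Lemma~\ref{lem:sim}, the error is at most $\eta+2t\,2^{-4\kappa}\le2^{-\kappa}$.

\emph{Cost.} Each key takes at most $4r+1$ coins, for a total of $O(t\kappa\log n)$. Theorem~\ref{thm:small} follows.\qed

\section{Generalization to All Boolean Functions}\label{sec:gen}

A test needs many inputs at distance two with the same output. Every Boolean function has such inputs, by the pigeonhole principle.

\begin{theorem}\label{thm:gen}
There are absolute constants $c,C>0$ with the following property. Let $F:\{0,1\}^n\to\{0,1\}$ depend on all its inputs, let $t\le n/2$, and suppose that $\bar\kappa=\min\{\kappa,t\}$ satisfies $t\bar\kappa\ge Cn$. Then every correct and private protocol for $F$ has an input on which the expected number of coins is at least
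\[
c\,\frac{\bar\kappa t^2}{n}\quad\text{under static privacy},\qquad c\,\frac{\bar\kappa t^3}{n^2}\log\frac{2n}{\bar\kappa}\quad\text{under adaptive privacy}.
\]
\end{theorem}

\begin{proof}
At least half of the values $F(e_j)$ are equal. Relabel the parties so that these include all $j\le\lceil n/2\rceil$. Put
\[
s=\lfloor t/12\rfloor,\qquad\tau=\lfloor t/4\rfloor,\qquad B=[n]\setminus[\tau],\qquad B'=\{\tau+1,\ldots,\lceil n/2\rceil\}.
\]
Then $|B'|\ge3n/8\ge6s$ and $\tau+3s\le t$. For $i\in[\tau]$, take $x=e_i$, so that $x+e_i+e_j=e_j$. This gives an $s$-test with $x'=e_{\tau+1}$, and $x'$ is the same for all $i$. Here $m=\Theta(n)$, $k=\Theta(\bar\kappa)$ and $\lambda=\Theta(t\bar\kappa/n)$. For large enough $C$ we have $s\ge1$, $\kappa\ge6$ and $\lambda\ge2$. On the input $x'$, apply Lemma~\ref{lem:bundle}(a) or (b) to each of the $\tau$ terms of~\eqref{eq:cover}, and then use~\eqref{eq:coins}.
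\end{proof}

For example, with $t=\lfloor n/3\rfloor$ and $\log n\le\kappa\le n$, AND and majority need $\Omega(n\kappa)$ coins against static adversaries and $\Omega(n\kappa\log(2n/\kappa))$ against adaptive ones. With perfect privacy and $\sqrt{Cn}\le t\le n/2$, the theorem gives $\Omega(t^3/n)$ coins \emph{in expectation}. At $t=n/2$ this is quadratic in $n$, whereas the entropy bounds of~\cite{BDPV99,Sun26} are linear, and the quadratic bound of~\cite{GIS22} concerns the worst-case number of coins.

\section{Conclusion}

When a constant fraction of the parties may be corrupted, the randomness complexity of statistically private summation is now known up to a constant factor in both corruption models, for every error at most $1/n$. Table~\ref{tab:sum} summarizes the bounds. For $t=o(n)$ the adaptive complexity is determined only up to a factor $O(\kappa\log n/\log t)$, and closing this gap remains open.

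\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\toprule
Threshold & Corruptions & Lower bound & Upper bound\\
\midrule
$t=\Omega(n)$ & static & $\Omega(n^2\theta)$ & $O(n^2\theta)$\\
$t=\Omega(n)$ & adaptive & $\Omega(n^2\theta\log(2/\theta))$ & $O(n^2\theta\log(2/\theta))$\\
$t\le n/2$ & adaptive & $\Omega(t\log t)$ & $O(t\kappa\log n)$\\
\bottomrule
\end{tabular}
\caption{Coins needed for the sum with privacy error $2^{-\kappa}\le1/n$, where $\theta=\min\{1,\kappa/(n-t)\}$.}\label{tab:sum}
\end{table}

\end{document}
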